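\documentclass[10pt,reqno,a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{Step #1.}\ }
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Existence and decay beyond the natural growth]{Existence and time decay for parabolic equations with measurable coefficients and superquadratic first order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the viscous Hamilton--Jacobi equation $u_t-\dive(A(t,x)Du)=|Du|^q$ with bounded measurable coefficients in the superquadratic range $q>2$. We show that its solvability is governed by the product $(q-2)(K-1)$, where $K$ is the ellipticity constant of $A$.

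If this product is below a dimensional constant, then continuous initial data of any size give rise to a minimal weak solution. It is locally H\"older continuous, satisfies a universal gradient estimate and decays at the rate of the linear equation. If the product is at least $2$, then for a generic $A$ every local weak solution is independent of $x$. For time independent coefficients in the plane the two conditions meet, and the exact threshold is $q=2K/(K-1)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about parabolic equations with measurable coefficients whose first order terms grow faster than quadratically. Throughout, $\Omega$ is a bounded Lipschitz domain of $\R^N$, $N\ge2$, we write $Q_\infty=(0,\infty)\times\Omega$, and $u_0\in C(\overline\Omega)$ vanishes on $\partial\Omega$. Our model is
\begin{equation}\label{mod}
\begin{cases}
u_t-\dive(A(t,x)Du)=|Du|^q&\text{in }Q_\infty,\\
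u=0&\text{on }(0,\infty)\times\partial\Omega,\\
u(0,x)=u_0(x)&\text{in }\Omega.
\end{cases}
\end{equation}
When $A$ is the identity, this problem is well understood for every $q>1$. If $q>2$ the solution may become positive on the boundary \cite{PS}, but it exists globally as a viscosity solution \cite{BdL} and decays like the solutions of the heat equation \cite{BDL,PZ}.

When $A$ is only bounded and coercive, existence up to the natural growth $q=2$ is classical \cite{BMP}. For $q<2$, Magliocca and Porretta \cite{MP} obtained well-posedness, regularizing effects and the long time decay. Their point is that subquadratic growth makes the Calder\'on--Zygmund estimates unnecessary. It is then natural to ask how far a theory with measurable coefficients can go.

For $q>2$ the energy no longer controls the right-hand side. Truncating the nonlinearity only produces a supersolution, and the Lipschitz bounds which remove the defect for smooth coefficients are false even for the linear equation. Dall'Aglio and Porretta \cite{DP} proved that stationary weak solutions are H\"older continuous, if they exist. Stokols and Vasseur \cite{SV} proved parabolic H\"older estimates with measurable $A$, assuming in addition a viscosity inequality in non divergence form. The existence results known to us need either some regularity of the coefficients \cite{CG,KZ} or small data \cite{Ng,Ph}. We are not aware of an existence theorem for large data and measurable coefficients for any $q>2$.

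Our aim is to prove such a theorem and to find its range of validity. We measure the ellipticity by a constant $K\ge1$ such that
\begin{equation}\label{A}\tag{A}
|\xi|^2+|A(t,x)\xi|^2\le\Big(K+\frac1K\Big)A(t,x)\xi\cdot\xi\qquad\text{for a.e. $(t,x)$ and all }\xi\in\R^N.
\end{equation}
Every bounded coercive matrix satisfies \eqref{A} for some $K$. For symmetric matrices it says that the eigenvalues lie in $[1/K,K]$. We assume $q>2$ and one of the conditions
\begin{gather}
(q-2)(K-1)<c_N,\label{Q1}\tag{Q1}\\
N=2,\quad A=A(x),\quad(q-2)(K-1)<2,\label{Q2}\tag{Q2}
\end{gather}
where $c_N>0$ depends only on $N$ and is fixed in Section~\ref{small}.

A \emph{supersolution} of \eqref{mod} is a function $v\in C(Q_\infty)$ with $Dv\in L^q_{loc}(Q_\infty)$ which satisfies the equation with $\ge$ in distributions, and whose lower limit at each point of the parabolic boundary is not smaller than the datum. A \emph{minimal solution} is a supersolution which solves the equation in distributions and lies below all the other supersolutions.

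\begin{theorem}\label{main}
Assume \eqref{A}, $q>2$ and either \eqref{Q1} or \eqref{Q2}. Then:
\begin{enumerate}[(i)]
\item problem \eqref{mod} has a unique minimal solution $u$; it is bounded, locally H\"older continuous, and $u(t)\to u_0$ uniformly as $t\to0$;
\item for every parabolic cylinder $Q_{4r}\Subset Q_\infty$,
\begin{equation}\label{grad}
\Big(\fint_{Q_r}|Du|^q\Big)^{1/q}\le\frac Cr\,\osc_{Q_{4r}}u,\qquad C=C(N,K,q);
\end{equation}
\item if $\lambda_1$ is the largest number such that $\int_\Omega A(t,x)D\vp\cdot D\vp\ge\lambda_1\int_\Omega\vp^2$ for a.e. $t$ and all $\vp\in H^1_0(\Omega)$, then
\begin{equation}\label{long}
\|u(t)\|_{L^\infty(\Omega)}\le Ce^{-\lambda_1t}\quad\forall\,t>0,\qquad C=C(N,K,q,\Omega,\|u_0\|_\infty).
\end{equation}
\end{enumerate}
\end{theorem}

For larger growth the equation may have no nontrivial solution at all. Let $X_K$ be the complete metric space of measurable symmetric matrices $A(x)$ on $\Omega$ which satisfy \eqref{A}, with the $L^1$ distance.

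\begin{theorem}\label{non}
Let $(q-2)(K-1)\ge2$. For all $A$ in a dense $G_\delta$ subset of $X_K$ the following holds. If $u\in L^1_{loc}$ and $Du\in L^q_{loc}$ in an open subset of $Q_\infty$, and $u_t-\dive(ADu)$ is a Radon measure there, then $Du=0$.

In particular, no distributional solution of the equation in \eqref{mod} attains a datum $u_0\not\equiv0$. Moreover, the solutions of \eqref{mod} with right-hand side $\min\{|Du|^q,n\}$ converge a.e., as $n\to\infty$, to the constant $\max u_0$.
\end{theorem}

Some comments are in order.
\begin{itemize}
\item For $N=2$ and $A=A(x)$ the answer is complete, endpoint included. The problem is solvable for all coefficients satisfying \eqref{A} if and only if $q<2K/(K-1)$. This is the optimal Meyers exponent in the plane \cite{Me,AIS}.
\item In every dimension the critical value of $q-2$ has the order of $1/(K-1)$. Thus the theory always extends beyond the natural growth, while $q=2$ is the largest growth that can be handled for all $K$. We do not determine the best constant in \eqref{Q1}, and we do not know whether it equals $2$.
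\item A selection such as minimality is needed even for the Laplacian. In the unit ball, a suitable positive multiple of $1-|x|^{(q-2)/(q-1)}$ is a stationary distributional solution, and it does not decay. For $A=I$ the minimal solution is the viscosity solution of \cite{BdL}; see \cite{PS}.
\item The rate in \eqref{long} is optimal for symmetric $A(x)$ and $0\le u_0\not\equiv0$, since $u$ lies above the solution of the linear equation.
\end{itemize}

Let us describe the proof. The equation is invariant under $u\mapsto r^{-\gamma}u(r^2t,rx)$, with $\gamma=\frac{q-2}{q-1}$. Solutions of the linear equation may fail to be $C^\gamma$ under our assumptions, so the nonlinearity cannot be treated as a perturbation at small scales.

We argue instead by duality, as in \cite{Ev,CG}, and show that a drift with small $L^{q'}$ cost has little effect on the Fokker--Planck equation. This rests on a weighted estimate whose analogue for $q'=2$ is the entropy inequality, see \cite{BRS}. To go below the exponent $2$ we apply the Lipschitz truncation of Lewis \cite{Le,KL} to the \emph{logarithm} of the density. In the plane we use complex powers of the density and of its stream function, together with \cite{AIS}.

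It follows that solutions with small oscillation are close to solutions of the linear equation. A stopping time argument in the spirit of \cite{CP} turns this into \eqref{grad}. A second one, on intrinsic cylinders, gives the equi-integrability of the first order terms. The H\"older estimate follows the scheme of \cite{CS}, and the decay uses the truncations $(u-\kappa)_+$ as in \cite{MP}. Theorem~\ref{non} is built on Serrin's example \cite{Se}.

Convexity of the nonlinearity plays no role. Let $H(t,x,\xi)$ be a Carath\'eodory function, locally Lipschitz in $\xi$ uniformly in $(t,x)$, such that
\begin{equation}\label{H}\tag{H}
\exists\,\alpha>0:\qquad\alpha|\xi|^q\le H(t,x,\xi)\le\alpha^{-1}|\xi|^q.
\end{equation}

\begin{theorem}\label{gen}
Theorem~\ref{main} holds with $H(t,x,Du)$ in place of $|Du|^q$, with constants depending also on $\alpha$.
\end{theorem}

Changing the sign of $u$ covers absorption terms. Section~\ref{lin} contains the linear estimates, except for the case \eqref{Q2}, which is treated in Section~\ref{plane}. In Section~\ref{loc} we prove local estimates for the nonlinear equation. Section~\ref{exi} deals with existence and Section~\ref{dec} with the decay. Theorem~\ref{non} is proved in Section~\ref{opt}, and the truncation lemma in the Appendix.

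\subsection*{Notation}
We set $s=q'\in(1,2)$, so that $\gamma=2-s$, and $Lu=\dive(ADu)$. Solutions of $h_t=Lh$ are called caloric. For $z=(t,x)$ we put $Q_r(z)=(t-r^2,t+r^2)\times B_r(x)$ and $Q_r^-(z)=(t-r^2,t]\times B_r(x)$. We write $\T=\R^N/4\mathbb Z^N$. Unless otherwise stated, $C$ and $c$ depend only on $N,K,q,\alpha$.

Condition \eqref{A} is equivalent to $|(A-I)\xi|\le k|(A+I)\xi|$ with $k=\frac{K-1}{K+1}$. It is preserved by transposition and by mollification. When needed, $A$ is extended by the identity or periodically. We use freely the De Giorgi--Nash--Moser theory and the Gaussian bounds of \cite{Ar}.

\section{Linear estimates and small data}\label{lin}

\subsection{Meyers' estimates}
We recall the theorem of Astala, Iwaniec and Saksman (\cite{AIS}; see also \cite[Chapter 14]{AIM}). If $1+k<p<1+1/k$, every $g:\mathbb C\to\mathbb C$ with $Dg\in L^p$ satisfies
\begin{equation}\label{ais}
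\|Dg\|_p\le C(p,k)\,\big\|(|g_{\bar z}|-k|g_z|)_+\big\|_p.
\end{equation}
Note that $1+1/k=2K/(K-1)$, and that \eqref{Q2} allows both $p=q$ and $p=s$.

\begin{lemma}\label{meyers}
\begin{enumerate}[(i)]
\item There is $c_N'>0$ such that, if $p\ge2$ and $(p-2)(K-1)\le c_N'$, the solution of $v_t-Lv=\dive F$ in $(0,2)\times\T$, $v(0)=0$, satisfies $\|Dv\|_p\le C_p\|F\|_p$.
\item If $N=2$, $A=A(x)$, $1+k<p<1+1/k$ and $F\in L^2\cap L^p(\R^2)$, the finite energy solution of $-LW=\dive F$ satisfies $\|DW\|_p\le C_p\|F\|_p$.
\item If $(q-2)(K-1)<c_N'$ or \eqref{Q2} holds, there is $p>q$ such that $\|Dh\|_{L^p(Q_2)}\le C\osc_{Q_3}h$ for every $h$ caloric in $Q_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are known, and we recall the reasons. The operator $I+2D(\partial_t-\Delta)^{-1}\dive$ has a unitary symbol. By Calder\'on--Zygmund theory and interpolation, its norm in $L^p$ is at most $1+C_N(p-2)$. It maps $(A-I)Dv+F$ to $(A+I)Dv+F$, so a Neumann series gives (i) when $k(1+C_N(p-2))<1$.

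In the plane, let $J=ADY+F$ be divergence free and let $DZ=(-J_2,J_1)$. Then $g=Y+iZ$ satisfies $2|g_{\bar z}|=|DY-J|$ and $2|g_z|=|DY+J|$, hence
\begin{equation}\label{belt}
|g_{\bar z}|\le k|g_z|+|F|.
\end{equation}
Now (ii) follows from \eqref{ais} and the method of continuity in $L^2\cap L^p$.

For (iii), multiply $h$ by a cut-off function. This produces a bounded field $F$ and a source with the integrability of $Dh$. Subtracting the heat potential of the source and using (i), we reach $L^p$ in finitely many steps. Under \eqref{Q2}, $h_t$ is caloric and so locally bounded, and we argue at fixed time with (ii).
\end{proof}

\subsection{Stability of the Fokker--Planck equation}
We call a pair $(m,J)$ on $\R\times\T$ \emph{admissible} if $m$ is positive and Lipschitz, $J$ is bounded, $m_t=\dive J$, and $m-m_\infty$, $Dm$, $J$ decay exponentially in $L^\infty(\T)$ as $|t|\to\infty$, for some constant $m_\infty>0$. We then set $w=(|Dm|+|J|)/m$. The next lemma is proved in the Appendix.

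\begin{lemma}\label{trunc}
For every admissible pair and every $\lambda\ge1$,
\[
\Big|\iint_{\{w\le\lambda\}}J\cdot D\log m\Big|\le C_N\,\lambda\iint_{\{w>\lambda\}}mw.
\]
\end{lemma}

\begin{lemma}\label{fisher}
There is $c_N''>0$ such that, if $(q-2)K\le c_N''$, every admissible pair with $J=ADm+F$ satisfies
\[
\iint m\min\{w^2,w^s\}\le C\iint|F|^sm^{1-s}.
\]
\end{lemma}

\begin{proof}
Multiply the inequality of Lemma~\ref{trunc} by $\lambda^{s-3}$ and integrate over $(1,\infty)$. Since $\frac{2-s}{s-1}=q-2$, we get
\[
\iint\max\{w,1\}^{s-2}J\cdot D\log m\le C_N(q-2)\iint_{\{w>1\}}mw^s.
\]
Let $\xi=D\log m$. By \eqref{A}, $A\xi\cdot\xi\ge(|\xi|+|A\xi|)^2/(4K)$. Hence $J\cdot\xi\ge mw^2/(8K)$ where $|F|\le mw/(32K)$. Elsewhere $|J\cdot\xi|\le mw^2$ and $mw^s\le C|F|^sm^{1-s}$. So the left-hand side is at least
\[
\frac1{8K}\iint m\min\{w^2,w^s\}-C\iint|F|^sm^{1-s},
\]
and we can take $c_N''=1/(16C_N)$.
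\end{proof}

\begin{proposition}\label{stab}
Assume $(q-2)K\le c_N''$ or \eqref{Q2}. Let $b$ be bounded, and let $m$ solve
\[
m_t=\dive(ADm+mb)\quad\text{in }(0,2)\times\T,
\]
where $m(0)$ is a smooth positive probability density. Let $m^0$ be the solution with the same datum and $b=0$. There are $C$ and $\vartheta\in(0,1)$, depending only on $N,K,q$, such that
\[
\|m-m^0\|_{L^1((0,2)\times\T)}\le CE^\vartheta,\qquad\text{where}\quad E=\iint m|b|^s.
\]
\end{proposition}

\begin{proof}[Proof when $(q-2)K\le c_N''$]
We may assume $0<E\le1$ and, by mollification, that $A$ and $b$ are smooth.

\step1 Extend $m$ by $e^{|t|\Delta}m(0)$ for $t<0$ and by $e^{(t-2)\Delta}m(2)$ for $t>2$. This gives an admissible pair. Outside $(0,2)$ we take $A=I$, with $F=-2Dm$ for $t<0$ and $F=0$ for $t>2$. The function $(m,\xi)\mapsto|\xi|^sm^{1-s}$ is convex and homogeneous of degree one. So Jensen's inequality and the bounds of the heat kernel give $\int|Dm|^sm^{1-s}\le C|t|^{-s/2}e^{-c|t|}$ for $t<0$.

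By Lemma~\ref{fisher}, $\int_0^2\!\int mw^s\le C$. Sobolev's inequality for $m^{1/s}$ and H\"older's inequality now yield
\begin{equation}\label{apr}
\int_0^2\!\!\int m^{1+s/N}\le C,\qquad\int_0^\tau\!\!\int|J|\le C\tau^{1/q}\quad\text{for }\tau\le1.
\end{equation}
The same holds for $m^0$.

\step2 Let $\tau\le1\le\kappa$. Choose $\tau'\in(0,\tau)$ with $\int m(\tau')^{1+s/N}\le C/\tau$, and split $m(\tau')$ into $\mu_1=\kappa m(\tau')/(\kappa+m(\tau'))\le\kappa$ and a remainder. The mass of the remainder is at most $C\kappa^{-s/N}/\tau$.

Let $m_1$ and $m_1^0$ be the solutions, with and without drift, starting from $\mu_1$ at time $\tau'$. Then $0\le m_1\le m$ and $m_1^0\le\kappa$. Set $\tilde m=2\kappa+m_1-m_1^0$, extended by $2\kappa$ for $t<\tau'$ and by the heat flow for $t>2$. Lemma~\ref{fisher} applies to $\tilde m$ with $F=m_1b$ on $(\tau',2)$, and $\iint|F|^s\tilde m^{1-s}\le E$ because $\tilde m\ge m_1$. Since $\tilde m$ has mass $C\kappa$, the inequalities of Poincar\'e and H\"older give
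\[
\int_{\tau'}^2\!\int|m_1-m_1^0|\le C\int_{\tau'}^2\!\int|D\tilde m|\le C\kappa E^{1/2}.
\]

Finally, by \eqref{apr}, the Kantorovich distance between $m(\tau')$ and $m^0(\tau')$ is at most $C\tau^{1/q}$. By Nash's estimate for the adjoint equation, with exponent $\beta\in(0,1)$, their evolutions without drift differ at time $t$ by at most $C\tau^{\beta/q}(t-\tau')^{-\beta/2}$ in $L^1$. Altogether,
\[
\|m-m^0\|_{L^1}\le C\big(\tau^{\beta/q}+\kappa^{-s/N}\tau^{-1}+\kappa E^{1/2}\big).
\]
We take $\kappa=\tau^{-2N/s}=E^{-1/4}$.
\end{proof}

\subsection{Small data}\label{small}
Set $\eps_N=c_N'/(4N+8)$ and $c_N=\eps_N\min\{1,c_N''/(1+\eps_N)\}$. If \eqref{Q1} holds, then $(q-2)(K-1)<c_N'$. Moreover $(N+2)q(K-1)\le c_N'$ when $K-1\le\eps_N$, and $(q-2)K\le c_N''$ otherwise. From now until Section~\ref{opt} we assume \eqref{Q1} or \eqref{Q2}.

Write $|\xi|^q=\max_b(b\cdot\xi-c_q|b|^s)$, and let $\cH_n(\xi)$ be the maximum restricted to $|b|\le n$. This function is nonnegative and Lipschitz. Let $Pf$ denote the solution of $v_t-Lv=f$ in $(0,2)\times\T$ with $v(0)=0$.

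\begin{proposition}\label{barrier}
There are $c,C,\sigma>0$, independent of $n$, such that for $\|f\|_\infty=\theta\le c$ the solution of
\[
\psi_t-L\psi=\cH_n(D\psi)+f\quad\text{in }(0,2)\times\T,\qquad\psi(0)=0,
\]
satisfies $0\le\psi-Pf\le C\theta^{1+\sigma}$.
\end{proposition}

\begin{proof}
The lower bound is clear. Suppose first that Proposition~\ref{stab} applies, and let $b$ be the maximizer in $\cH_n(D\psi)$. Let $m$ solve $-m_t=\dive(A^TDm-mb)$ backward from a time $t_0$ and a smooth positive probability density $\mu$, and let $m^0$ solve the same problem with $b=0$. With $E=\iint m|b|^s$, duality gives
\[
\int(\psi-Pf)(t_0)\,\mu=\iint f(m-m^0)-c_qE\le C\theta E^\vartheta-c_qE\le C\theta^{1/(1-\vartheta)}.
\]
Since $t_0$ and $\mu$ are arbitrary, the claim follows.

In the remaining case Lemma~\ref{meyers}(i) holds with $p=(N+2)q$. Subtracting the heat potential of $g$, we obtain $\|DPg\|_p\le C\|g\|_{N+2}$. So for small $\theta$ the map $g\mapsto\cH_n(DPg)+f$ preserves a ball of radius $C\theta$ in $L^{N+2}$. It is a contraction in $L^2$ with an exponential weight in time, and its fixed point gives $\psi=Pg$. Hence $\|\psi-Pf\|_\infty\le C\|\cH_n(D\psi)\|_{N+2}\le C\theta^q$.
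\end{proof}

\section{The case $N=2$ and $q<2K/(K-1)$}\label{plane}

Here we prove Proposition~\ref{stab} under \eqref{Q2}. We work in $\R^2$ and set $\cR_\tau=(I-\tau L)^{-1}$, $\cR=\cR_1$ and $s^*=2s/(2-s)$. The Gaussian bounds imply that the kernel of $\cR$ is at most $Ce^{-c|x-y|}(1+|\log|x-y||)$. They also imply that $\|Le^{tL}\|_{L^1\to L^1}\le C/t$, see \cite{Ou}.

\begin{lemma}\label{res}
Let $b$ be bounded, let $\mu$ be a bounded probability density, and let $m\in L^1\cap H^1(\R^2)$ solve $m-\dive(ADm+mb)=\mu$. Then
\[
\|m-\cR\mu\|_1\le CE^{1/4},\qquad E=\int m|b|^s.
\]
\end{lemma}

\begin{proof}
The solution is the Laplace transform of a positive, mass preserving semigroup applied to $\mu$. So it is a probability density which depends linearly on $\mu$. By the concavity of $E^{1/4}$ we may assume that $\mu$ is supported in $B_1$. We may also assume $0<E\le1$.

\step1 Set $m^0=\cR\mu$, $F=mb$, $\kappa_0=E^{-1/4}$ and $\rho=(m^0-\kappa_0)_+$. Testing with truncations gives $\int_{\{j<m^0<j+1\}}|Dm^0|^2\le K$ for $j>0$, and $m^0$ is bounded in every $L^p$, $p<\infty$. By H\"older's inequality, $\int_{\{j<m^0<j+1\}}|Dm^0|^s\le Cj^{-5}$ for $j\ge1$. Summing over $j\in\kappa_0+\mathbb N$, we find
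\[
\|\rho\|_{s^*}\le C\|D\rho\|_s\le CE^{1/s}.
\]
Let $W\in L^{s^*}$ solve $-LW=\dive F$, as in Lemma~\ref{meyers}(ii). Then $m-m^0=W-\cR W$, because both sides solve $v-Lv=\dive F$. Therefore $Y=W+\rho$ satisfies
\[
Y=m-m^0+\rho+\cR Y-\cR\rho\ge m-\kappa,
\]
where
\begin{equation}\label{kap}
\kappa:=\kappa_0+\|\cR Y^-\|_\infty+\|\cR m^0\|_\infty\le C\kappa_0+C\|Y^-\|_{s^*}.
\end{equation}

\step2 Let $Z\in L^{s^*}$ be the stream function of $ADW+F=ADY+(F-AD\rho)$, and let $g=2\kappa+Y+iZ$. Then $\operatorname{Re}g\ge1+m$. By \eqref{belt} and the chain rule, the principal power $G=g^{1/s}$ satisfies
\[
|G_{\bar z}|\le k|G_z|+(1+m)^{\frac1s-1}(|F|+K|D\rho|).
\]
So \eqref{ais} gives $\|DG\|_s\le CE^{1/s}$, and $\chi=|G-(2\kappa)^{1/s}|$ satisfies $\|\chi\|_{s^*}\le CE^{1/s}$.

We have $|Y|\le C(\kappa^{1/q}\chi+\chi^s)$. Since $Y^-\le\kappa$, this also gives $Y^-\le C\kappa^{1/q}\chi$. Inserting the latter in \eqref{kap}, we obtain $\kappa\le C\kappa_0$. Consequently the integral of $|W|$ over any unit ball is at most $C\kappa_0E^{1/s}$, and the same is true for $|m-m^0|$. Since $m-m^0$ has zero mean and $(m-m^0)^-\le m^0$, for $\ell\ge1$ we get
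\[
\|m-m^0\|_1=2\|(m-m^0)^-\|_1\le C\ell^2E^{\frac1s-\frac14}+Ce^{-c\ell}.
\]
As $1/s>1/2$, the choice $\ell=C(1+|\log E|)$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{stab} under \eqref{Q2}]
Regard $A$ and $b$ as periodic functions on $\R^2$, with $b=0$ for $t>2$, and restrict $m(0)$ to one period cell. Periodizing the resulting solutions preserves $E$ and decreases $L^1$ distances. So we may work in $\R^2$. Let $v=m-m^0$ and $F=mb$, both extended by zero for $t<0$, and let $e(t)=\int m|b|^s\,dx$. For $0<\tau\le1$ define
\[
T_\tau f(t)=\int_0^\infty e^{-r}f(t+\tau r)\,dr,\qquad g_\tau=\tau\cR_\tau\dive T_\tau F,
\]
so that $T_\tau=(I-\tau\partial_t)^{-1}$. For $t\ge0$ we have
\[
T_\tau m-\tau LT_\tau m=m+\tau\dive T_\tau F,\qquad g_\tau=T_\tau m-\cR_\tau m.
\]
Apply Lemma~\ref{res} at the scale $\sqrt\tau$, with the bounded drift $T_\tau F/T_\tau m$. By Jensen's inequality, $\|g_\tau(t)\|_1\le C(\tau^{s/2}T_\tau e(t))^{1/4}$. Moreover $g_\tau=0$ for $t>2$, $g_\tau(t)=e^{t/\tau}g_\tau(0)$ for $t<0$, and $T_\tau e(0)\le E/\tau$. Hence
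\[
\|g_\tau\|_{L^1(\R\times\R^2)}\le C(\tau^{s/2}E)^{1/4}.
\]

Let $\mathcal Pg(t)=\int_0^\infty e^{rL}g(t-r)\,dr$. Since $A$ is independent of time, all these operators commute, and $\tau T_\tau\cR_\tau v=\mathcal Pg_\tau$. Using $\partial_\tau T_\tau=\partial_tT_\tau^2$, $\partial_\tau\cR_\tau=L\cR_\tau^2$ and $\partial_t\mathcal P=I+L\mathcal P$, we find
\[
\tau\partial_\tau(T_\tau\cR_\tau^2v)=T_\tau\cR_\tau g_\tau+L\cR_\tau\mathcal P(T_\tau+2\cR_\tau)g_\tau.
\]
Now $\|L\cR_\tau e^{rL}\|_{L^1\to L^1}\le C/(r+\tau)$. So the norm of the right-hand side in $L^1((0,2)\times\R^2)$ is at most $C\log(2/\tau)\|g_\tau\|_{L^1}$. We integrate in $d\tau/\tau$ over $(0,1)$. Since $T_\tau\cR_\tau^2v$ tends to $v$ as $\tau\to0$ and equals $\cR\mathcal Pg_1$ at $\tau=1$, we obtain $\|v\|_{L^1((0,2)\times\R^2)}\le CE^{1/4}$.
\end{proof}

\section{Local estimates}\label{loc}

Let $\cS^-$ be the class of continuous functions $u$ with $Du\in L^2_{loc}$ such that
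\[
u_t-Lu\le\min\{|Du|^q,n\}\quad\text{for some }n<\infty.
\]
Let $\cS$ be the subclass for which $\nu:=u_t-Lu$ is nonnegative. \emph{No constant in this section depends on $n$.} Both classes are preserved by the scaling $r^{-\gamma}u(r^2t,rx)$. If $u\in\cS^-$, then $(u-\kappa)_+\in\cS^-$ for every constant $\kappa$.

Suppose that $u\in\cS$ has oscillation at most $\omega$ in a cylinder of radius $r$ and length $\tau$. Testing with $\zeta^2(\sup u+\omega-u)$, where $\zeta$ is a cut-off function, we get
\begin{equation}\label{en}
\omega\fint\nu+\fint|Du|^2\le C\omega^2(r^{-2}+\tau^{-1})
\end{equation}
on any concentric cylinder that is smaller by a fixed factor.

\subsection{Solutions with small oscillation}

\begin{lemma}\label{approx}
\begin{enumerate}[(i)]
\item For every $\eta>0$ there is $\delta>0$ with the following property. If $u\in\cS$ in $Q_{4r}$ and $\osc_{Q_{4r}}u\le\theta\le\delta r^\gamma$, there is $h$ caloric in $Q_{3r}$ with
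\[
\osc_{Q_{3r}}h\le\theta,\qquad\sup_{Q_{3r}}|u-h|+r\fint_{Q_{2r}}|Du-Dh|\le\eta\theta.
\]
\item For every $\kappa>0$ there are $\delta,c>0$ with the following property. If $u\in\cS^-$ in $Q_r^-(z)$, $0\le u\le\theta\le\delta r^\gamma$, and $u$ vanishes on a set $Z\subset Q^-_{r/2}(z)$ with $|Z|\ge\kappa|Q^-_{r/2}|$, then $u(z)\le(1-c)\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We rescale so that $0\le u\le\theta$ in $Q_1$. In case (ii) all cylinders are cut at $t=0$, and in case (i) we put $Z=\emptyset$.

\step1 Let $\tilde u=u$ in $Q_{7/8}$ and $\tilde u=\theta$ elsewhere. Let $\Sigma$ be the union of $Z$ and the complement of $Q_{3/4}$. For $M\ge1$, solve on the torus
\[
h_t-Lh=f:=M\chi_\Sigma(\tilde u-h),\qquad h(-1)=\theta.
\]
Then $0\le h\le\theta$ and $|f|\le M\theta$. We shall use the following consequence of the energy estimate and of the local boundedness of subsolutions:
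\begin{equation}\label{kill}
0\le g\le\theta,\quad g_t-Lg+Mg\le0\ \text{ in }Q_\rho^-(z)\quad\Longrightarrow\quad g(z)\le C_\rho\,\theta M^{-1/2}.
\end{equation}
Outside $Q_{7/8}$ this applies to $\theta-h$. So we can fix $M=M(\eta)$ such that $h\ge(1-\eta)\theta$ on the parabolic boundary of $Q_{15/16}$.

Choose $n'$ with $\min\{|\xi|^q,n\}\le\cH_{n'}(\xi)$, and let $\psi_t-L\psi=\cH_{n'}(D\psi)+f$, $\psi(-1)=\theta$. By Proposition~\ref{barrier}, $h\le\psi\le h+\eta\theta$ if $\theta$ is small in terms of $\eta$ only. The function $v=u-\psi-\eta\theta$ is nonpositive on the parabolic boundary of $Q_{15/16}$. Where $v>0$ we have $u>h$, hence $f\ge0$ and $v_t-Lv\le n'|Dv|$. Testing with $v_+$ and using Gronwall's lemma gives $v\le0$. Thus
\begin{equation}\label{upper}
u\le h+2\eta\theta\quad\text{in }Q_{15/16}.
\end{equation}

\step2 In case (ii), the function $g=\theta-h\ge0$ satisfies $g_t-Lg+g\ge\theta\chi_Z$ in $Q_{3/4}^-$. The lower bounds for the Green function give $g(0)\ge c(\kappa)\theta$, independently of $M$. We conclude by \eqref{upper} with $\eta=c(\kappa)/4$.

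In case (i), $h$ is caloric in $Q_{3/4}$. Since $\nu\ge0$, the function $g=(h-u)_+$ satisfies $g_t-Lg+M\chi_\Sigma g\le0$ in $Q_{7/8}$. By \eqref{kill} on the parabolic boundary of $Q_{13/16}$ and by the maximum principle, $h\le u+\eta\theta$ in $Q_{3/4}$ for $M$ large. Finally, test the equation of $u-h$ with $\zeta^2(u-h)$. By \eqref{en} we get $\iint_{Q_{1/2}}|Du-Dh|^2\le C\eta\theta^2$. It remains to rename $\eta$.
\end{proof}

A caloric function satisfies $\osc_{Q_r}h\le Cr\fint_{Q_{2r}}|Dh|$, by Poincar\'e's inequality and local boundedness. So Lemma~\ref{approx}(i) gives $\eps_0,\delta_0>0$ such that, for $u\in\cS$ and $4r\le(\delta_0/\lambda)^{q-1}$,
\begin{equation}\label{flat}
\osc_{Q_{4r}}u\le4\lambda r\quad\text{and}\quad\osc_{Q_r}u\ge\lambda r\quad\Longrightarrow\quad\fint_{Q_{4r}}|Du|>\eps_0\lambda.
\end{equation}

\subsection{The gradient estimate}

\begin{proposition}\label{cacc}
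If $u\in\cS$ in $Q_{4r}$, then $\fint_{Q_r}\nu\le C(r^{-1}\osc_{Q_{4r}}u)^q$.
\end{proposition}

\begin{proof}
Fix $\lambda_0>0$. Let $\Gamma$ be the supremum of $\lambda^{-q}\fint_{Q_\rho(z)}\nu$ over all cylinders $Q_{4\rho}(z)\subset Q_{4r}$ and all $\lambda\ge\lambda_0$ with $\osc_{Q_{4\rho}(z)}u\le\lambda\rho$. It is finite because $\nu$ is bounded. We have to bound it independently of $\lambda_0$ and $n$.

Take one such cylinder. Scaling does not change $\Gamma$, so we may assume $\rho=1$, $z=0$ and $\osc_{Q_4}u\le\lambda$. We shall choose $T\ge100$ large, then $\eta$ small, and then $\delta_1$ small. If $\lambda>\delta_1$, \eqref{en} gives $\fint_{Q_1}\nu\le C\delta_1^{1-q}\lambda^q$.

Let $\lambda\le\delta_1$ and $\Lambda=T\lambda$. For $z\in Q_1$, let $r(z)$ be the largest $\rho\le1$ such that $\osc_{Q_\rho(z)}u\ge\Lambda\rho$, or $r(z)=0$ if there is none. Then $r(z)\le1/T$. By \eqref{en} and Lebesgue differentiation, $|Du|\le C\Lambda$ a.e. on $\{r(z)=0\}$.

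By Vitali's lemma, the set $\{r(z)>0\}$ is covered by cylinders $Q_{20r_i}(z_i)$, where $r_i=r(z_i)$ and the $Q^i:=Q_{4r_i}(z_i)\subset Q_2$ are disjoint. Since $\osc_{Q_{80r_i}(z_i)}u\le80\Lambda r_i$, the definition of $\Gamma$ gives
\[
\iint_{Q_1}\nu\le C\Lambda^q+C\Gamma\Lambda^q\sum_i|Q^i|.
\]
If $T\delta_1\le\delta_0$, then $\fint_{Q^i}|Du|>\eps_0\Lambda$ by \eqref{flat}. Let $h$ be given by Lemma~\ref{approx}(i) in $Q_4$. On each $Q^i$ the mean of $|Dh|$ or that of $|Du-Dh|$ exceeds $\eps_0\Lambda/2$. By Lemma~\ref{meyers}(iii),
\[
\sum_i|Q^i|\le C\Lambda^{-p}\iint_{Q_2}|Dh|^p+C\Lambda^{-1}\iint_{Q_2}|Du-Dh|\le C(T^{-p}+\eta T^{-1}).
\]
Therefore
\[
\Gamma\le C\delta_1^{1-q}+CT^q+C(T^{q-p}+\eta T^{q-1})\,\Gamma.
\]
Since $p>q$, we can choose $T$ and $\eta$ so that the last term is at most $\Gamma/2$.
\end{proof}

\subsection{Comparison with Lipschitz functions}

\begin{lemma}\label{speed}
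Let $\cO\subset\R^N$ be open and bounded. Let $u\in\cS^-$ in $(t_0,t_0+\tau]\times\cO$ be continuous up to the boundary. If $u\le\phi(x)$ on the parabolic boundary, and $\phi$ has Lipschitz constant $\Lambda>0$, then
\[
u\le\phi+C\Lambda(\sqrt\tau+\Lambda^{q-1}\tau).
\]
\end{lemma}

\begin{proof}
Let $\delta,c$ be given by Lemma~\ref{approx}(ii) for $\kappa=1/2$, with $c<1$. Set $\theta=2\Lambda r/c$, where $r=\min\{\sqrt\tau,c'\Lambda^{1-q}\}$ and $c'$ is so small that $2\theta\le\delta r^\gamma$. It suffices to show that the maximum of $u-\phi-16\theta(t-t_0)/r^2$ is at most $2\theta$.

Suppose it is larger, and let it be attained at $\bar z=(\bar t,\bar x)$. Within $Q_r^-(\bar z)$, the function $v=(u-u(\bar z)+\theta)_+$ vanishes near the parabolic boundary of the domain. So its extension by zero belongs to $\cS^-$ in $Q_r^-(\bar z)$. Moreover
\[
v\le\big(\theta+\Lambda r-16\theta(\bar t-t)/r^2\big)_+,
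\]
so $v=0$ for $t\le\bar t-r^2/8$. Lemma~\ref{approx}(ii) gives $\theta=v(\bar z)\le(1-c)(1+c/2)\theta$, which is absurd.
\end{proof}

\section{Existence and regularizing effects}\label{exi}

We now prove parts (i) and (ii) in the setting of Theorem~\ref{gen}. Multiplying $u$ by a constant and changing $\alpha$, we may assume $\alpha|\xi|^q\le H\le|\xi|^q$.

\subsection{The approximating problems}\label{appr}
The function $H_n=\min\{H,n\}$ is bounded and globally Lipschitz in $\xi$. So the Cauchy--Dirichlet problem with right-hand side $\nu_n=H_n(t,x,Du_n)$ has a unique finite energy solution $u_n$. It is continuous in $\overline{Q_\infty}$, belongs to $\cS$ and satisfies $\min u_0\le u_n\le\max u_0$.

If $v$ is a supersolution and $\eps>0$, then $(u_n-v-\eps)_+$ vanishes near the parabolic boundary. Testing with it and using Gronwall's lemma gives $u_n\le v$. In the same way $u_n\le u_{n+1}$. The limit $u$ is lower semicontinuous and lies below every supersolution.

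By \eqref{en}, $Du_n$ is bounded in $L^2_{loc}$ and $\nu_n$ in $L^1_{loc}$. By the theorem of Boccardo and Murat \cite{BM}, these bounds imply $Du_n\to Du$ in $L^1_{loc}$ and, along a subsequence, a.e. Fatou's lemma gives
\begin{equation}\label{super}
Du\in L^q_{loc}(Q_\infty),\qquad u_t-Lu\ge H(t,x,Du).
\end{equation}
So far we have used neither \eqref{Q1} nor \eqref{Q2}.

Since $u\ge u_1$, the lower limits of $u$ on the parabolic boundary are not smaller than the data. Lemma~\ref{speed}, applied to $u_n$ with Lipschitz functions $\phi\ge u_0$ close to $u_0$, shows that $u(t)\to u_0$ uniformly. It remains to prove that $u$ is continuous and that equality holds in \eqref{super}.

\subsection{H\"older continuity}

\begin{lemma}\label{hopf}
Let $t,\tau>0$.
\begin{enumerate}[(i)]
\item If the $\sqrt\tau$-neighborhood of the segment $[x,y]$ lies in $\Omega$, then
\[
u(t+\tau,y)\ge u(t,x)-C\big(|x-y|^s\tau^{1-s}+\tau^{\gamma/2}\big).
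\]
\item If $B_R(x)\Subset\Omega$, $u\le M$ in $[t,t+\tau]\times\overline B_R(x)$, and $u(t)\le M-\omega$ in $\overline B_R(x)$ with $\omega\ge0$, then
\[
u(t+\tau,x)\le M-\omega+C\omega\big(\sqrt\tau R^{-1}+\omega^{q-1}\tau R^{-q}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (ii), apply Lemma~\ref{speed} to $u_n\le u$ with $\phi=M-\omega+\omega|\cdot-x|/R$.

For (i), let $X$ travel from $x$ to $y$ at constant speed during $[t,t+\tau]$, and let $r(t')=\min\{t'-t,t+\tau-t'\}^{1/2}$. Set $\vp=r^{-N}\zeta^2((\cdot-X)/r)$, where $\zeta\in C_c^\infty(B_1)$ and $\int\zeta^2=1$. Then $\vp_{t'}=-\dive(\vp V)$ with $|V|\le|\dot X|+1/r$. By \eqref{super} and Young's inequality,
\[
\frac d{dt'}\int u\vp\ge\int\Big[\alpha|Du|^q\vp-|Du|\big(\vp|V|+K|D\vp|\big)\Big]\ge-C\big(|\dot X|^s+r^{-s}\big)
\]
in distributions. The time integral of the right-hand side is the error term in (i).

At the initial time, $\liminf\int u\vp\ge u(t,x)$ by lower semicontinuity. At the final point $z=(t+\tau,y)$, fix $\eps>0$. By monotonicity, $u_n-u(z)+\eps$ is a nonnegative supersolution of the linear equation in a fixed neighborhood of $z$, for all large $n$. Its value at $z$ is at most $\eps$. By the weak Harnack inequality, the mean of $\int u\vp$ over $t+\tau-2\ell<t'<t+\tau-\ell$ is at most $u(z)+C\eps$ for small $\ell$.
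\end{proof}

For a fixed point $(t_0,x_0)$ let $\mathcal C(R,\omega)=[t_0-R^q\omega^{1-q},t_0]\times\overline B_R(x_0)$.

\begin{lemma}\label{holder}
There are $a,\kappa\in(0,1/2)$, with $a^\gamma\le1/2$, such that the following holds. If $R^\gamma\le\kappa\omega$ and $\osc u\le\omega$ in $\mathcal C(R,\omega)\subset Q_\infty$, then $\osc u\le(1-\kappa)\omega$ in $\mathcal C(aR,(1-\kappa)\omega)$.
\end{lemma}

\begin{proof}
Let $\tau=R^q\omega^{1-q}$. Then $R^s\tau^{1-s}=\omega$, $\tau\le\kappa^{q-1}R^2$ and $\tau^{\gamma/2}\le\kappa\omega$. Let $M$ be the supremum of $u$ in $\mathcal C(R,\omega)$, and let $\mathcal C'=[t_0-\tau/2,t_0]\times\overline B_{aR}(x_0)$. We choose $a$, then $\eps$, then $\kappa\le\eps/2$ small, so that in particular $\mathcal C(aR,(1-\kappa)\omega)\subset\mathcal C'$.

If $u(t_0-\tau)>M-\eps\omega$ at some point of $\overline B_{2aR}(x_0)$, Lemma~\ref{hopf}(i) gives
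\[
u\ge M-\eps\omega-C(a^s+\kappa)\omega\ge M-\omega/2\quad\text{in }\mathcal C'.
\]
Otherwise Lemma~\ref{hopf}(ii), on balls of radius $aR$, gives
\[
u\le M-\eps\omega+C\eps\omega\big(\kappa^{\frac{q-1}2}a^{-1}+\eps^{q-1}a^{-q}\big)\le M-\eps\omega/2\quad\text{in }\mathcal C'.\qedhere
\]
\end{proof}

The hypothesis $R^\gamma\le\kappa\omega$ is inherited by the smaller cylinder, so the lemma can be iterated. Hence $u$ is locally H\"older continuous, and $u_n\to u$ locally uniformly by Dini's theorem. Estimate \eqref{grad} now follows from Proposition~\ref{cacc} and Fatou's lemma.

\subsection{Equi-integrability of the first order terms}

\begin{proposition}\label{equi}
The sequence $\nu_n$ is locally equi-integrable in $Q_\infty$.
\end{proposition}

\begin{proof}
Fix a compact set $\mathcal K\subset Q_\infty$ and a compact neighborhood $\mathcal K'\subset Q_\infty$ of it. For $\lambda$ large set $\rho=(\delta_0/\lambda)^{q-1}$ and
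\[
\cQ_r(t,x)=\big\{(t',x'):\ |x'-x|<r,\ |t'-t|<\min\{r^2,r\rho\}\big\}.
\]
These are the balls of a metric, with a doubling constant independent of $\lambda$. They coincide with $Q_r$ for $r\le\rho$.

\step1 We claim that \eqref{flat} holds for $u$ on the balls $\cQ_{4r}\Subset Q_\infty$ with $4r\ge\rho$, with a constant $\eps_1>0$ independent of $\lambda$ in place of $\eps_0$. If not, there are $\lambda_j$, $r_j\ge\rho_j/4$ and $z_j=(t_j,x_j)$ such that the functions
\[
U_j(t,x)=\frac{u(t_j+r_j\rho_jt,\,x_j+r_jx)-u(z_j)}{\lambda_jr_j}
\]
have oscillation at most $4$ in $(-4,4)\times B_4$ and at least $1$ in $(-1,1)\times B_1$, while $DU_j\to0$ in $L^1$.

We have $\lambda_jr_j^{1-\gamma}\ge\delta_0/4$. So Lemma~\ref{holder} can be iterated starting from $\omega=4\lambda_jr_j$ and $R=cr_j$, with $c$ independent of $j$. It shows that the $U_j$ are equicontinuous in $[-2,2]\times\overline B_2$. A subsequence converges uniformly to a continuous function $U(t)$. This function is nondecreasing, because $\partial_tU_j\ge(\rho_j/r_j)\dive(A_jDU_j)$, where $A_j$ is the rescaled matrix and $\rho_j/r_j\le4$.

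Apply Lemma~\ref{hopf}(ii) with $R=r_j$, $\tau=r_j\rho_j(t''-t')$ and $\omega\le4\lambda_jr_j$. In the limit, for $-2\le t'<t''\le2$,
\[
U(t'')-U(t')\le C\sqrt{t''-t'}\,\big(U(t'')-U(t')\big).
\]
Hence $U$ is constant. This contradicts the lower bound on the oscillation.

\step2 Fix $\lambda$, let $r_\lambda=2\|u_0\|_\infty/\lambda$, and assume $\eps_1\le\eps_0$. The balls with center in $\mathcal K$ and $\rho/4\le r\le r_\lambda$ form a compact family. Moreover $u_n\to u$ uniformly and $Du_n\to Du$ in $L^1$ on $\mathcal K'$. So for $n\ge n(\lambda)$ the claim of Step 1 also holds for $u_n$ on this family. For $4r\le\rho$ it holds by \eqref{flat}.

For $z\in\mathcal K$, let $r(z)\le r_\lambda$ be the largest radius with $\osc_{\cQ_r(z)}u_n\ge\lambda r$, or zero if there is none. As in Proposition~\ref{cacc}, $|Du_n|\le C_0\lambda$ a.e. on $\{r(z)=0\}$. The rest of $\mathcal K$ is covered by balls $\cQ_{20r_i}(z_i)$ such that the $\cQ^i=\cQ_{4r_i}(z_i)\subset\mathcal K'$ are disjoint and $\fint_{\cQ^i}|Du_n|>\eps_1\lambda$. Furthermore
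\[
\fint_{\cQ_{20r_i}(z_i)}\nu_n\le C\lambda^q.
\]
This follows from Proposition~\ref{cacc} if $80r_i\le\rho$. Otherwise it follows from \eqref{en}, which gives the bound $C\lambda/\rho$. Thus
\[
\iint_{\mathcal K\cap\{|Du_n|>C_0\lambda\}}\nu_n\le C\lambda^q\sum_i|\cQ^i|\le C\lambda^{q-1}\iint_{\mathcal K'\cap\{|Du_n|>\eps_1\lambda/2\}}|Du_n|.
\]
Letting $n\to\infty$ we obtain
\[
\limsup_{n\to\infty}\iint_{\mathcal K\cap\{|Du_n|>C_0\lambda\}}\nu_n\le C\iint_{\mathcal K'\cap\{|Du|\ge\eps_1\lambda/2\}}|Du|^q.
\]
The right-hand side vanishes as $\lambda\to\infty$ by \eqref{super}, and $\nu_n\le(C_0\lambda)^q$ on the complementary set.
\end{proof}

By Vitali's theorem, $\nu_n\to H(t,x,Du)$ in $L^1_{loc}$. So $u$ solves the equation and is the minimal solution, which is unique by definition.

\section{Long time decay}\label{dec}

\begin{proof}[Proof of \eqref{long}]
We estimate $u_n$ uniformly in $n$. Constants may now depend also on $\Omega$ and $\|u_0\|_\infty$. Comparison with the linear equation gives $u_n\ge-Ce^{-\lambda_1t}$. Let $v=u_n^+$, extended by zero outside $\Omega$, so that $v\in\cS^-$ in $(0,\infty)\times\R^N$. Set $M(t)=\|v(t)\|_\infty$, which is nonincreasing, and $y(t)=\|v(t)\|_2$.

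\step1 Let $R=4\operatorname{diam}\Omega$ and $\theta=\min\{M(t),\delta R^\gamma\}$. Lemma~\ref{approx}(ii), applied to $(v-M(t)+\theta)_+$, gives $M(t+R^2)\le M(t)-c\theta$. Hence, for some $\mu\in(0,\lambda_1]$,
\begin{equation}\label{mu}
\|u_n(t)\|_\infty\le Ce^{-\mu t}.
\end{equation}

\step2 Assume \eqref{mu}. Let $t$ be large, $\theta=Ce^{-\mu(t-1)}$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$. Since $\Omega$ is Lipschitz, $v$ vanishes on a fixed fraction of every small cylinder centered close to the boundary. We can iterate Lemma~\ref{approx}(ii) there down to radii of order $\sqrt\theta$, for which $\theta\le\delta r^\gamma$ still holds. We obtain $\beta>0$ such that
\[
u_n\le\kappa:=C\theta^{1+\beta}\quad\text{in }(t,t+1)\times\{d\le8\sqrt\theta\}.
\]
On the other hand, Proposition~\ref{cacc} on cylinders of radius $\sqrt\theta$ gives
\[
\int_t^{t+1}\!\!\int_{\{d>8\sqrt\theta\}}\nu_n\le C\theta^{q/2}.
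\]
Testing the equation with $G=(u_n-\kappa)_+\le\theta$, we deduce
\[
\|G(t+1)\|_2^2\le e^{-2\lambda_1}\|G(t)\|_2^2+C\theta^{1+q/2}.
\]
Since $q>2$, there is a fixed $\sigma>0$ such that $y(t+1)\le e^{-\lambda_1}y(t)+Ce^{-(1+2\sigma)\mu t}$. It follows that $y(t)\le Ce^{-\mu't}$, where $\mu'=\min\{\lambda_1,(1+\sigma)\mu\}$.

\step3 Let $\delta,c$ be given by Lemma~\ref{approx}(ii) for the fraction $1/2$. Fix an integer $j$ with $(1-c)^j\le e^{-\lambda_1-1}$, and let $r=j^{-1/2}$. By Chebyshev's inequality there is $\kappa'\le Ce^{-\mu't}$ such that $(v-\kappa')_+$ vanishes on half of each cylinder $Q^-_{r/2}$ contained in the time interval $[t,t+1]$. For large $t$ we have $M(t)\le\delta r^\gamma$. Applying the lemma $j$ times,
\[
M(t+1)\le Ce^{-\mu't}+e^{-\lambda_1-1}M(t).
\]
So \eqref{mu} holds with $\mu'$ in place of $\mu$. After finitely many repetitions of Steps 2 and 3 we reach $\mu=\lambda_1$.
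\end{proof}

This completes the proof of Theorems~\ref{main} and~\ref{gen}.

\section{On the optimality of the range of growth}\label{opt}

Assume $(q-2)(K-1)\ge2$, that is, $(1+1/K)s\le2$. In the plane we write $D^\perp g=(g_{x_2},-g_{x_1})$.

\begin{lemma}\label{cell}
For every $\eps\in(0,1)$ there are a symmetric matrix $B$ satisfying \eqref{A} and Lipschitz functions $\vp,\tilde\vp$, all $\mathbb Z^2$-periodic, such that $D\vp=0$ in $(0,1)^2$ outside the strip $S=(0,1)\times(0,\eps)$ and
\[
\|BD\vp-e_1-D^\perp\tilde\vp\|_{L^s((0,1)^2)}\le\eps.
\]
\end{lemma}

\begin{proof}
In the unit disc, with polar coordinates $(r,\theta)$, take $B=Ke_r\otimes e_r+K^{-1}e_\theta\otimes e_\theta$ and
\[
f=\tfrac12(r^{1/K}-r^{-1/K})\cos\theta,\qquad\tilde f=\tfrac12(r^{1/K}+r^{-1/K})\sin\theta-r\sin\theta.
\]
Both functions vanish for $r=1$, and $BDf=e_1+D^\perp\tilde f$ for $r>0$. Let $\chi(r)$ equal $0$ for $r\le\delta^2$ and $1$ for $r\ge\delta$, and let it be affine in $\log r$ in between. Then
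\[
|BD(\chi f)-e_1-D^\perp(\chi\tilde f)|\le1-\chi+Cr^{-1/K}|\chi'|.
\]
Since $(1+1/K)s\le2$, the integral of the $s$-th power of the last term is at most $C|\log\delta|^{1-s}$. So the error tends to zero in $L^s$ as $\delta\to0$.

Now fill $S$, up to a set of arbitrarily small measure, with finitely many disjoint discs. In a disc of radius $\rho$ put rescaled copies of $B$, of $\rho\eps^{-1}\chi f$ and of $\rho\eps^{-1}\chi\tilde f$. Elsewhere put $I$, $0$ and $0$. This defines $B,\vp,\tilde\vp$ such that $BD\vp-\eps^{-1}\chi_Se_1-D^\perp\tilde\vp$ is as small as we wish in $L^s$. Finally, $\eps^{-1}\chi_Se_1=e_1+D^\perp g$ for a periodic Lipschitz function $g(x_2)$, which we add to $\tilde\vp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{non}]
For $1\le i\le N$, let $D_i^\perp$ be the operator $D^\perp$ in the variables $(x_i,x_{i+1})$, with $x_{N+1}=x_1$. Let $\mathcal U_{i,j}$ be the set of $A\in X_K$ for which there are Lipschitz functions $\vp_j,\tilde\vp_j$ with
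\[
\|\vp_j\|_\infty+\|\tilde\vp_j\|_\infty+\|AD\vp_j-e_i-D_i^\perp\tilde\vp_j\|_{L^s(\Omega)}<1/j.
\]
This set is open. To see that it is dense, take the objects of Lemma~\ref{cell} in the variables $(x_i,x_{i+1})$, and complete $B$ by the identity in the other directions. Replace a given $A$ by $B(\cdot/\ell)$ on the rescaled strips, and use $\ell\vp(\cdot/\ell)$ and $\ell\tilde\vp(\cdot/\ell)$. This changes $A$ by at most $C\eps$ in $L^1$. The new matrix lies in $\mathcal U_{i,j}$ if $\eps$ and then $\ell$ are small. By Baire's theorem, $\bigcap_{i,j}\mathcal U_{i,j}$ is a dense $G_\delta$ set.

Let $A$ belong to this set, let $Du\in L^q_{loc}$, and let $\nu=u_t-Lu$ be a measure. For a test function $\zeta$,
\begin{align*}
\iint\zeta\,Du\cdot AD\vp_j&=\int\zeta\vp_j\,d\nu+\iint\vp_j\,(u\zeta_t-ADu\cdot D\zeta)\longrightarrow0,\\
\iint\zeta\,Du\cdot D_i^\perp\tilde\vp_j&=-\iint\tilde\vp_j\,Du\cdot D_i^\perp\zeta\longrightarrow0
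\end{align*}
as $j\to\infty$. Since $AD\vp_j-D_i^\perp\tilde\vp_j\to e_i$ in $L^s$, we get $\iint\zeta u_{x_i}=0$ for each $i$. Thus $Du=0$.

This applies to every distributional solution of the equation. It also applies to the limit $u$ of Section~\ref{appr}, because \eqref{super} holds for all $q>2$. That limit is therefore a.e. equal to a nondecreasing function of $t$ alone. Since $u_1\le u\le\max u_0$ and $u_1(t)\to u_0$ uniformly as $t\to0$, this function is the constant $\max u_0$.
\end{proof}

\appendix
\section{}

\begin{proof}[Proof of Lemma~\ref{trunc}]
Let $\eps>0$ be a small dimensional constant. The change of variables $(t,x)\mapsto(\ell^2t,\ell x)$ with $\ell=\eps/\lambda$ reduces the claim to
\begin{equation}\label{goal}
\Big|\iint_{\{w\le\eps\}}J\cdot D\log m\Big|\le C\iint g,\qquad g:=mw\chi_{\{w>\eps\}},
\end{equation}
on a torus of side at least $4/\eps$. In this proof constants depend only on $N$.

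\step1 Let $\bar f$ denote the convolution in $\R^{1+N}$ of a periodic function $f$ with $\phi=2^{-N-1}e^{-|t|-\sum_i|x_i|}$. The values of $\bar m$ at points within bounded distance are comparable. We use two Poincar\'e inequalities, in which $m_Q$ is the mean of $m$ over $Q$:
\[
\fint_{Q_r}|m-m_{Q_r}|\le Cr\fint_{Q_r}mw,\qquad\iint|m-\bar m(z)|\,\phi(z-\cdot)\le C\,\overline{mw}(z).
\]
The first is standard for $m_t=\dive J$. The second follows from the one dimensional $L^1$ Poincar\'e inequality for the weight $e^{-|x|}$, applied in each space variable and then to the weighted spatial mean of $m$. The time derivative of that mean is controlled by $|J|$, since $|D\phi|\le C\phi$.

Let $G$ be the closed set of points $z$ such that
\[
\bar g(z)\le\eps\bar m(z)\qquad\text{and}\qquad\fint_{Q_r(z)}g\le\eps\bar m(z)\quad\forall\,r\le1.
\]
Its complement $\cO$ is bounded in time, because $g$ has compact support. By Chebyshev's inequality and Vitali's lemma,
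\begin{equation}\label{bad}
\iint_\cO\bar m\le\frac C\eps\iint g.
\end{equation}

Let $z\in G$, and recall that $mw\le\eps m+g$. The second Poincar\'e inequality gives $|m_{Q_1(z)}-\bar m(z)|\le C\eps\bar m(z)$. The first gives
\[
\fint_{Q_r(z)}|m-m_{Q_r(z)}|\le C\eps r\big(m_{Q_r(z)}+\bar m(z)\big).
\]
We now fix $\eps$ small. By induction over dyadic radii the means stay between $\bar m(z)/2$ and $2\bar m(z)$, and
\begin{equation}\label{good}
\tfrac12\bar m(z)\le m(z)\le2\bar m(z),\qquad\fint_{Q_r(z)}|m-m(z)|\le Cr\,\bar m(z)\quad\forall\,r\le1.
\end{equation}

\step2 Let $d$ be the parabolic distance from $G$. Take a Whitney covering of $\cO$ by cylinders $Q^i=Q_{r_i}(z_i)$, $r_i=\frac1{20}\min\{d(z_i),\frac12\}$, with bounded overlap. Let $\vp_i$ be a subordinate partition of unity with $r_i|D\vp_i|+r_i^2|\partial_t\vp_i|\le C$. If $d(z_i)<1/2$, let $m_i$ be the value of $m$ at a point of $G$ nearest to $z_i$. Otherwise let $m_i=\bar m(z_i)$.

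Then $m_i$ is comparable to $\bar m$ in $Q^i$, and
\[
\fint_{Q^i}|m-m_j|\le Cr_i\,\bar m(z_i)\qquad\text{whenever }Q^j\cap Q^i\ne\emptyset.
\]
For small $r_i$ this is \eqref{good}. For $r_i\ge c$ it follows from $m_{Q^i}\le C\bar m(z_i)$. In particular, $|m_i-m_j|\le Cr_i\bar m(z_i)$ and $\iint_\cO m\le C\iint_\cO\bar m$.

Define $m^*=m$ in $G$ and $m^*=\sum_im_i\vp_i$ in $\cO$. In $Q^i$ we have
\begin{equation}\label{star}
|D\log m^*|\le C,\qquad|\partial_t\log m^*|\le\frac C{r_i},\qquad\fint_{Q^i}|m-m^*|\le Cr_i\,\bar m(z_i).
\end{equation}

\step3 The function $m^n=m+\sum_{i\le n}(m_i-m)\vp_i$ is positive and Lipschitz, and
\[
m_t\log m^n=\partial_t(m\log m^n-m^n)+(m^n-m)\,\partial_t\log m^n.
\]
Integrate this identity and use $m_t=\dive J$. The terms at $t=\pm\infty$ cancel, and we get
\[
\iint J\cdot D\log m^n=\iint(m-m^n)\,\partial_t\log m^n.
\]
Since $m$ is Lipschitz, $|m_i-m|\le C_mr_i$ in $Q^i$, with $C_m$ depending on $m$. So both integrands are bounded uniformly in $n$, and outside the bounded set $\cO$ they do not depend on $n$. Letting $n\to\infty$,
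\[
\iint_GJ\cdot D\log m=\iint_\cO\big[(m-m^*)\,\partial_t\log m^*-J\cdot D\log m^*\big].
\]
By \eqref{star}, \eqref{bad} and $|J|\le\eps m+g$, the right-hand side is bounded in absolute value by $C\iint g$.

It remains to replace $G$ by $\{w\le\eps\}$, using $|J\cdot D\log m|\le mw^2$. The integral of $mw^2$ over $\cO\cap\{w\le\eps\}$ is at most $C\iint_\cO\bar m\le C\iint g$. Almost everywhere in $G\cap\{w>\eps\}$ we have $mw=g\le\eps\bar m\le2\eps m$, hence $mw^2\le2\eps g$. This proves \eqref{goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} D.~G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa 22 (1968), 607--694.

\bibitem{AIM} K. Astala, T. Iwaniec, G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton Univ. Press, 2009.

\bibitem{AIS} K. Astala, T. Iwaniec, E. Saksman, \emph{Beltrami operators in the plane}, Duke Math. J. 107 (2001), 27--56.

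\bibitem{BdL} G. Barles, F. Da Lio, \emph{On the generalized Dirichlet problem for viscous Hamilton--Jacobi equations}, J. Math. Pures Appl. 83 (2004), 53--75.

\bibitem{BDL} S. Benachour, S. D\u abuleanu-Hapca, Ph. Lauren\c cot, \emph{Decay estimates for a viscous Hamilton--Jacobi equation with homogeneous Dirichlet boundary conditions}, Asymptot. Anal. 51 (2007), 209--229.

\bibitem{BM} L. Boccardo, F. Murat, \emph{Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. 19 (1992), 581--597.

\bibitem{BMP} L. Boccardo, F. Murat, J.-P. Puel, \emph{Existence results for some quasilinear parabolic equations}, Nonlinear Anal. 13 (1989), 373--392.

\bibitem{BRS} V.~I. Bogachev, M. R\"ockner, S.~V. Shaposhnikov, \emph{Global regularity and bounds for solutions of parabolic equations for probability measures}, arXiv:math/0512264.

\bibitem{CP} L.~A. Caffarelli, I. Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. 51 (1998), 1--21.

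\bibitem{CS} P. Cardaliaguet, L. Silvestre, \emph{H\"older continuity to Hamilton--Jacobi equations with superquadratic growth in the gradient and unbounded right-hand side}, Comm. Partial Differential Equations 37 (2012), 1668--1688.

\bibitem{CG} M. Cirant, A. Goffi, \emph{Maximal $L^q$-regularity for parabolic Hamilton--Jacobi equations and applications to mean field games}, Ann. PDE 7 (2021), no. 19.

\bibitem{DP} A. Dall'Aglio, A. Porretta, \emph{Local and global regularity of weak solutions of elliptic equations with superquadratic Hamiltonian}, Trans. Amer. Math. Soc. 367 (2015), 3017--3039.

\bibitem{Ev} L.~C. Evans, \emph{Adjoint and compensated compactness methods for Hamilton--Jacobi PDE}, Arch. Ration. Mech. Anal. 197 (2010), 1053--1088.

\bibitem{KL} J. Kinnunen, J.~L. Lewis, \emph{Very weak solutions of parabolic systems of $p$-Laplacian type}, Ark. Mat. 40 (2002), 105--132.

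\bibitem{KZ} F. Kong, X. Zeng, \emph{Maximal regularity and existence for superquadratic parabolic Hamilton--Jacobi equations: the endpoint case}, arXiv:2609.33798.

\bibitem{Le} J.~L. Lewis, \emph{On very weak solutions of certain elliptic systems}, Comm. Partial Differential Equations 18 (1993), 1515--1537.

\bibitem{MP} M. Magliocca, A. Porretta, \emph{Local and global time decay for parabolic equations with super linear first order terms}, arXiv:1707.01761.

\bibitem{Me} N.~G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.

\bibitem{Ng} Q.-H. Nguyen, \emph{Potential estimates and quasilinear parabolic equations with measure data}, arXiv:1405.2587.

\bibitem{Ou} E.~M. Ouhabaz, \emph{Analysis of heat equations on domains}, Princeton Univ. Press, 2005.

\bibitem{Ph} N.~C. Phuc, \emph{Morrey global bounds and quasilinear Riccati type equations below the natural exponent}, J. Math. Pures Appl. 102 (2014), 99--123.

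\bibitem{PS} A. Porretta, Ph. Souplet, \emph{Analysis of the loss of boundary conditions for the diffusive Hamilton--Jacobi equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 1913--1923.

\bibitem{PZ} A. Porretta, E. Zuazua, \emph{Null controllability of viscous Hamilton--Jacobi equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 301--333.

\bibitem{Se} J. Serrin, \emph{Pathological solutions of elliptic differential equations}, Ann. Scuola Norm. Sup. Pisa 18 (1964), 385--387.

\bibitem{SV} L.~F. Stokols, A.~F. Vasseur, \emph{De Giorgi techniques applied to Hamilton--Jacobi equations with unbounded right-hand side}, arXiv:1703.01278.

\end{thebibliography}

\end{document}
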